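\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}

\title[Tolerance complexes]{Collapsibility and Leray numbers of tolerance complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
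The $t$-tolerance complex $\T_t(K)$ of a simplicial complex $K$ is obtained
by allowing up to $t$ arbitrary elements to be added to a face. Kim and Lew
conjectured that $\T_t$ sends $d$-Leray complexes to
$(\eta(d+1,t+1)-1)$-Leray complexes, and likewise for collapsibility, where
$\eta$ denotes the Erd\H{o}s--Gallai number. We prove the collapsibility
conjecture for $d=1$ and every $t$, and the Leray conjecture for $t=1$ and
every $d$; both bounds are sharp. For all $d,t\ge1$ we prove the Leray
conjecture up to the factor $1+\min\{3,12t/d\}$, and the collapsibility
conjecture up to the factor $(d+1)^3$. The exact conjectures remain open in
general.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Helly's theorem, finitely many convex sets in $\mathbb{R}^d$ have a common
point as soon as any $d+1$ of them do. Wegner \cite{Weg75} identified two
stronger properties of the nerve of such a family. A simplicial complex $K$
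on a finite set $W$ is \emph{$d$-collapsible} if all its faces can be removed
by steps of the following kind: choose a face $\beta$ with $|\beta|\le d$
that lies in only one maximal face, and delete every face containing $\beta$.
It is \emph{$d$-Leray} over a field $\kk$ if $\widetilde H_i(K[U];\kk)=0$ for
all induced subcomplexes $K[U]$ and all $i\ge d$. Write $C(K)$ and $L_\kk(K)$
for the least such $d\ge0$, and $h(K)$ for the largest dimension of a
\emph{missing face}, that is, a minimal nonface. Then
$h(K)\le L_\kk(K)\le C(K)$, and nerves of convex sets in $\mathbb{R}^d$
satisfy $C(K)\le d$.

If $t$ members of the family may be discarded, the nerve is replaced by the
\emph{$t$-tolerance complex}
\[
\T_t(K)=\{\sigma\subseteq W:\ \sigma\setminus A\in K
\text{ for some }A\subseteq W\text{ with }|A|\le t\}.
\]
The tolerant Helly theorem \cite[Theorem~1.1]{MO11} says that $h(K)\le d$
implies $h(\T_t(K))\le\eta(d+1,t+1)-1$. The \emph{Erd\H{o}s--Gallai number}
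$\eta(r,k)$ is the largest number of vertices covered by an edge-minimal
$r$-uniform hypergraph with transversal number $k$. One has $\eta(2,k)=2k$
and $\eta(r,2)=\lfloor(r+2)^2/4\rfloor$ \cite{EG61}. In general $\eta$ is
known up to a constant factor \cite{Tuz85}; even $\eta(3,k)$ is known only
asymptotically \cite{KeL22}. Kim and Lew proposed that the same bound governs
the other two invariants.

\begin{conjecture}[Kim--Lew \cite{KL23}]\label{conj:leray}
If $L_\kk(K)\le d$, then $L_\kk(\T_t(K))\le\eta(d+1,t+1)-1$.
\end{conjecture}

\begin{conjecture}[Kim--Lew \cite{KL23}]\label{conj:coll}
If $C(K)\le d$, then $C(\T_t(K))\le\eta(d+1,t+1)-1$.
\end{conjecture}

For $d$-collapsible $K$, Kim and Lew bounded $L_\kk(\T_t(K))$ by a recursively
defined number $h_{\mathrm{KL}}(t,d)\ge d^{t+1}$. It equals $2t+1$ for $d=1$
and $d^2+2d$ for $t=1$. They also obtained the sharp bound $5$ for $d=2$,
$t=1$ \cite[Theorems~1.5 and~1.6]{KL23}. Selvaraja \cite{Sel26} proved both
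conjectures for several classes of complexes, and expressed $L_\kk(\T_t(K))$
as the regularity of the quotient by a squarefree symbolic power. Together
with \cite[Theorem~3.7]{Sel26}, the recent regularity formula for symbolic
powers of edge ideals \cite{DM26} settles Conjecture~\ref{conj:leray} for flag
complexes.

We begin with Conjecture~\ref{conj:coll} for $d=1$, which concerns clique
complexes of chordal graphs. It is proved in \cite{Sel26} when $t\le3$, when
$\dim K\le4$, and for subtree graphs of spiders. We remove these hypotheses.

\begin{theorem}[Section~\ref{sec:done}]\label{main:done}
If $K$ is $1$-collapsible, then $\T_t(K)$ is $(2t+1)$-collapsible for every
$t\ge0$.
\end{theorem}

Conjecture~\ref{conj:leray} for $t=1$ was open even for $3$-collapsible
complexes. For $d$-collapsible complexes, it was reduced in \cite{Sel26} to a
question on intersections of links. We answer that question and prove the
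case $t=1$ without assuming collapsibility.

\begin{theorem}[Section~\ref{sec:tone}]\label{main:tone}
If $K$ is $d$-Leray over $\kk$, then
$L_\kk(\T_1(K))\le\lfloor(d+3)^2/4\rfloor-1$.
\end{theorem}

For general parameters, put
\[
N=\binom{d+t}{d},\qquad
\mu=\max_{0\le b\le d}\,(d+1-b)\binom{b+t}{b}.
\]
For $d,t\ge1$ we have $N\le\mu<\eta(d+1,t+1)$, and some $d$-collapsible
complex $K$ has $L_\kk(\T_t(K))>\mu$ (Example~\ref{ex:sharp}).

\begin{theorem}[Section~\ref{sec:leray}]\label{main:leray}
Let $d,t\ge1$. If $K$ is $d$-Leray over $\kk$, then
\[
L_\kk(\T_t(K))<\mu+3N\le\bigl(1+\min\{3,12t/d\}\bigr)\,\eta(d+1,t+1).
\]
\end{theorem}

\begin{theorem}[Section~\ref{sec:coll}]\label{main:coll}
Let $d,t\ge1$. If $K$ is $d$-collapsible, then
\[
C(\T_t(K))\le(d+1)^3N\le(d+1)^3\,\eta(d+1,t+1).
\]
\end{theorem}

Thus Conjecture~\ref{conj:leray} holds up to a factor $4$, and holds
asymptotically as $d/t\to\infty$. For fixed $d$, the largest possible values
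of $L_\kk(\T_t(K))$ and $C(\T_t(K))$ both have order $t^d$. For $d\ge2$, we
know of no earlier bound on $C(\T_t(K))$ in terms of $d$ and $t$ alone, nor of
one on $L_\kk(\T_t(K))$ under the Leray hypothesis only. We do not settle
Conjecture~\ref{conj:leray} for $d,t\ge2$, or Conjecture~\ref{conj:coll} for
$d\ge2$. Table~\ref{tab:summary} compares the bounds.

\begin{table}[ht]
\centering
\caption{Upper bounds for $\T_t(K)$. The earlier bounds on $L_\kk$ require
$K$ to be $d$-collapsible.}\label{tab:summary}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Invariant & Range & Earlier & This paper\\
\midrule
$C$ & $d=1$ & $2t+1$ in special cases \cite{Sel26} & $2t+1$ (sharp)\\
$C$ & $d,t\ge1$ & --- & $(d+1)^3N$\\
$L_\kk$ & $t=1$ & $d^2+2d$ \cite{KL23} & $\lfloor(d+3)^2/4\rfloor-1$ (sharp)\\
$L_\kk$ & $d,t\ge1$ & $h_{\mathrm{KL}}(t,d)\ge d^{t+1}$ \cite{KL23} & $\mu+3N-1$\\
\bottomrule
\end{tabular}
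\end{table}

Section~\ref{sec:prelim} sets up the tools. Sections~\ref{sec:done}
and~\ref{sec:tone} contain the two exact results. Section~\ref{sec:core}
gives a matching argument, which is applied to collapsibility numbers in
Section~\ref{sec:coll} and to Leray numbers in Section~\ref{sec:leray}.

\section{Preliminaries}\label{sec:prelim}

If $K$ is void, then so is $\T_t(K)$, so we take $K$ to be nonvoid. Elements
of $W$ need not be vertices of $K$. Note that $\sigma\setminus A\in K$ if and
only if $A$ meets every missing face contained in $\sigma$.

\subsection{Ordered partitions}

For $\beta\subseteq\gamma\subseteq W$, the \emph{interval} with \emph{bottom}
$\beta$ is $[\beta,\gamma]=\{\sigma:\beta\subseteq\sigma\subseteq\gamma\}$. A
partition $\cF_1,\dots,\cF_m$ of a family $\cF\subseteq2^W$ is \emph{ordered}
if $\sigma\subseteq\sigma'$, $\sigma\in\cF_i$ and $\sigma'\in\cF_j$ imply
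$j\le i$. It is a \emph{$k$-decomposition} if, in addition, its parts are
intervals whose bottoms have size at most $k$. A complex is $k$-collapsible
exactly when it has a $k$-decomposition, the parts being the sets of faces
deleted by the successive collapses. A partition remains ordered when a part
is replaced by an ordered partition of that part, or when all parts are
intersected with a fixed family.

We build decompositions from procedures that examine an unknown set $\sigma$.
At each moment, the sets consistent with the answers so far form an interval
$[\beta,\gamma]$; the elements of $\beta$ are said to have been \emph{found}.
A step chooses an ordered partition of this interval into intervals and passes
to the part containing $\sigma$. The basic step is a \emph{query} of an element
$v\in\gamma\setminus\beta$, which uses the parts $[\beta\cup\{v\},\gamma]$ and
$[\beta,\gamma\setminus\{v\}]$; this is Tancer's deletion--link argument
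\cite{Tan11}. The final intervals form an ordered partition. Hence, if a
procedure decides whether $\sigma\in\cF$ and finds at most $k$ elements, then
$\cF$ has a $k$-decomposition.

\subsection{Modules and regularity}

A \emph{module} is a functor from the poset $2^W$ to $\kk$-vector spaces.
Those with finite-dimensional values are the squarefree modules over
$S=\kk[x_w:w\in W]$ of Yanagawa \cite{Yan00}. If $\cF$ is a difference of two
complexes, we also write $\cF$ for the module with value $\kk$ on $\cF$, value
$0$ elsewhere, and identity maps between its nonzero values. Thus $K$
corresponds to the Stanley--Reisner ring $S/I_K$, and the projective module
$P_\alpha=[\alpha,W]$ corresponds to $S(-\alpha)$. Tensor products are taken
separately at each $\sigma$. They are exact, and
$\cF\otimes\cF'=\cF\cap\cF'$; in particular
$P_\alpha\otimes P_{\alpha'}=P_{\alpha\cup\alpha'}$.

Let $M$ be a bounded chain complex of modules with finite-dimensional
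homology, and let $Y\subseteq W$. Define $\reg_YM$ as the maximum of
$|\alpha\setminus Y|-i$ over the summands $P_\alpha$ in homological degree $i$
of the minimal projective resolution of $M$, with $\reg_Y0=-\infty$. Put
$\reg=\reg_\emptyset$, so that $\reg M\le|Y|+\reg_YM$. Any bounded complex of
projectives quasi-isomorphic to $M$ contains the minimal one as a summand and
so gives an upper bound. Mapping cones, tensor products and Koszul resolutions
of intervals therefore give the following rules.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} If $0\to M'\to M\to M''\to0$ is exact, then
\[
\reg_YM\le\max\{\reg_YM',\reg_YM''\},\quad
\reg_YM'\le\max\{\reg_YM,\reg_YM''+1\}.
\]
\item\label{R2} $\reg_Y(M\otimes M')\le\reg_YM+\reg_YM'$ (cf.\ \cite{KM06}).
\item\label{R3} If the identity of $M$ factors through $M'$ in the derived
category, then $\reg_YM\le\reg_YM'$.
\item\label{R4} If $\cF$ has an ordered partition into intervals whose bottoms
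have at most $k$ elements outside $Y$, then $\reg_Y\cF\le k$.
\end{enumerate}

Let $G$ be the minimal resolution of $K$. By Hochster's formula \cite{Hoc77},
$\reg K=L_\kk(K)$. Moreover $G_0=P_\emptyset$, and every summand $P_\alpha$ of
$G_i$ with $i\ge1$ has $\alpha\notin K$ and $|\alpha|\le L_\kk(K)+i$. Put
\[
J_k=2^W\setminus\T_{k-1}(K)\qquad(k\ge1).
\]
This is the $k$-th squarefree symbolic power of $I_K$
\cite[Proposition~3.1]{Sel26}. We have $L_\kk(\T_t(K))=\reg J_{t+1}-1$, unless
$J_{t+1}$ is empty, in which case $L_\kk(\T_t(K))=0$.

For $A\subseteq W$ and families $\cA,\cB\subseteq 2^W$, let
\[
E_A=\{\sigma:\sigma\setminus A\in K\},\qquad
E_\cA=\bigcap_{A\in\cA}E_A,\qquad
U_\cB=2^W\setminus\bigcup_{A\in\cB}E_A.
\]
The summands of $G$ with $\alpha\cap A=\emptyset$ form a subcomplex whose
value at $\sigma$ is $G(\sigma\setminus A)$, so this subcomplex resolves
$E_A$. For $A\in\cB$ there is an exact sequence
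\begin{equation}\label{eq:ses}
0\to\cF\cap U_\cB\to\cF\cap U_{\cB\setminus\{A\}}
\to\cF\cap E_A\cap U_{\cB\setminus\{A\}}\to0.
\end{equation}
Since $J_{t+1}=J_t\cap U_{\binom Wt}$ for $t\ge1$, repeated use of
\eqref{eq:ses} and \ref{R1} gives
\begin{equation}\label{eq:cech}
\reg J_{t+1}\le\max_{\cA\subseteq\binom Wt}
\bigl(|\cA|+\reg(J_t\cap E_\cA)\bigr).
\end{equation}

\subsection{Set pairs and Erd\H{o}s--Gallai numbers}

An \emph{$(a,b)$-system} is a list of pairs $(A_i,D_i)$ with $|A_i|\le a$,
$|D_i|\le b$, $A_i\cap D_i=\emptyset$, and $A_j\cap D_i\ne\emptyset$ for
$j<i$. Reversing the list interchanges the roles of the two sets. Part~(1)
below is the skew form of Bollob\'as's theorem, due to Frankl \cite{Fra82} and
Kalai \cite{Kal84}; it was applied to collapsibility by Lew \cite{Lew19}. The
proof of part~(2) is Tuza's \cite{Tuz85}; see also \cite{NP15}.

\begin{lemma}\label{lem:pairs}
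In an $(a,b)$-system,
\textup{(1)} the number of pairs is at most $\binom{a+b}{b}$, and
\textup{(2)} $|\bigcup_iA_i|<\binom{a+b+1}{b+1}$.
\end{lemma}

\begin{proof}[Proof of \textup{(2)}]
We induct on $a$, the case $a=0$ being clear. Discard pairs, keeping the
union, until each $A_i$ has a point $x_i$ lying in no other $A_j$. At most
$\binom{a+b}{b}$ pairs remain. Put $A_i'=A_i\setminus\{x_i\}$, and discard
further pairs, keeping $\bigcup A_i'$, until no $A_j'$ lies in another
$A_i'$. For remaining indices $j\ne i$ with $x_j\in D_i$, replace $x_j$ in
$D_i$ by a point of $A_j'\setminus A_i'$. This gives an $(a-1,b)$-system, so
$|\bigcup A_i'|<\binom{a+b}{b+1}$. Now add the two estimates.
\end{proof}

The next example is built on the critical hypergraphs of \cite{GLT82,Tuz85};
for $t=1$, compare \cite[Theorem~3.2]{MO11}.

\begin{example}\label{ex:sharp}
Let $t\ge1$ and $1\le b\le d$. Let $W$ be the disjoint union of a set $Y$ of
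size $b+t$ and sets $Q_g$ of size $d+1-b$, one for each $g\in\binom Yb$. Let
the missing faces of $K$ be the $(b+1)$-subsets of $Y$ and the sets
$g\cup Q_g$. Querying $Y$, and then $Q_g$ if $\sigma\cap Y=g$, decides
membership and finds at most $d$ elements of any face. Thus $C(K)\le d$.

If $W\setminus A\in K$, then $|A\cap Y|\ge t$ and $A$ is not of the form
$Y\setminus g$, so $|A|>t$. On the other hand, for $x\in g\cup Q_g$, deleting
$Y\setminus g$ from $W\setminus\{x\}$ leaves a face. Hence $\T_t(K)$ is the
boundary of the simplex on $W$, and
\[
h(\T_t(K))=L_\kk(\T_t(K))=(d+1-b)\binom{b+t}{b}+b+t-1.
\]
The maximum defining $\mu$ is attained at some $b\ge1$, and for that $b$ the
right side exceeds $\mu$. The tolerant Helly theorem then gives
$\mu<\eta(d+1,t+1)$. The example also shows that Theorems~\ref{main:done}
and~\ref{main:tone} are sharp.
\end{example}

\section{The case \texorpdfstring{$d=1$}{d=1}}\label{sec:done}

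In this section, we prove Theorem~\ref{main:done}. Each face of $\T_t(K)$ is
assigned to the first facet of $K$ that it nearly lies in. A walk through a
clique tree then checks that no earlier facet qualifies.

\begin{proof}[Proof of Theorem~\ref{main:done}]
On its vertex set, $K$ is the clique complex of a chordal graph \cite{Weg75}.
Its facets can therefore be made the nodes of a tree in which, for each
$w\in W$, the facets containing $w$ form a possibly empty subtree
\cite{Gav74}. Number the facets $F_1,\dots,F_m$ so that every initial segment
spans a subtree.

Give $\sigma\in\T_t(K)$ the label $(p,A)$, where $p$ is the least index with
$|\sigma\setminus F_p|\le t$, and $A=\sigma\setminus F_p$. As $\sigma$ grows,
$p$ does not decrease, and for fixed $p$ the set $A$ grows. So the label
classes, listed by decreasing $p$ and then by decreasing $|A|$, form an
ordered partition of $\T_t(K)$. It suffices to give each class a
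$(2t+1)$-decomposition.

The class $(p,A)$ consists of the sets $A\cup\rho$ with $\rho\subseteq F_p$ and
\begin{equation}\label{eq:conditions}
|\rho\setminus F_q|\ge k_q:=t+1-|A|+|A\cap F_q|\qquad\text{for all }q<p.
\end{equation}
Root the subtree spanned by $F_1,\dots,F_p$ at its leaf $F_p$, and write $q'$
for the parent of $q$. Visit the nodes $q<p$, parents before children. At $q$,
query new elements of $F_p\setminus F_q$ as long as fewer than $k_q$ elements
of this set have been found. Reject if the set is exhausted first, and accept
if no node rejects. This procedure decides \eqref{eq:conditions}.

At the unique child $q$ of the root, at most
$k_q=t+1-|A|+|A\cap(F_q\setminus F_{q'})|$ elements are found, where we used
$A\cap F_p=\emptyset$. At any other node $q$, the subtree property gives
$F_p\cap F_q\subseteq F_{q'}$, that is,
$F_p\setminus F_{q'}\subseteq F_p\setminus F_q$. So $k_{q'}$ elements of
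$F_p\setminus F_q$ have already been found, and the number of new ones is at
most
\[
\max\{0,k_q-k_{q'}\}\le|A\cap(F_q\setminus F_{q'})|.
\]
An element $a\in A$ lies in $F_q\setminus F_{q'}$ for at most one $q$, namely
the node nearest the root among those containing $a$. In total, at most
$t+1-|A|+|A|=t+1$ elements of $\rho$ are found. The resulting intervals have
bottoms of size at most $|A|+t+1\le2t+1$.
\end{proof}

\section{The case \texorpdfstring{$t=1$}{t=1}}\label{sec:tone}

In this section, we prove Theorem~\ref{main:tone} by realizing each term of
\eqref{eq:cech} as a direct summand of a tensor power. For
$\emptyset\ne T\subseteq W$, put
\[
M_T=\{\sigma\notin K:\ \sigma\setminus\{v\}\in K\text{ for all }v\in T\}.
\]

\begin{lemma}\label{lem:tensor}
If $L_\kk(K)\le d$ and $|T|=m$, then $\reg M_T\le m(d+2-m)$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal resolution of $J_1$. Its summands $P_\alpha$ in degree
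$i$ satisfy $\alpha\notin K$ and $|\alpha|\le d+1+i$. Those with
$T\not\subseteq\alpha$ form a subcomplex; let $F^T$ be the quotient.

For $T=\{v\}$, this subcomplex resolves the family
$\{\sigma:\sigma\setminus\{v\}\notin K\}$, so $F^{\{v\}}$ resolves
$M_{\{v\}}$. For general $T$, a nonface $\alpha$ with $T\not\subseteq\alpha$
lies in no member of $M_T$. Hence the map $F\to J_1\to M_T$ factors through
$F^T$. For $v\in T$ we thus have maps $F^{\{v\}}\to F^T\to M_T$, and their
tensor product is
\[
\bigotimes_{v\in T}F^{\{v\}}\longrightarrow(F^T)^{\otimes m}
\longrightarrow M_T^{\otimes m}=M_T.
\]
The composite is the augmentation onto $\bigotimes_vM_{\{v\}}=M_T$, which is a
quasi-isomorphism. By \ref{R3}, $\reg M_T\le\reg(F^T)^{\otimes m}$.

A summand of $(F^T)^{\otimes m}$ has the form
$P_{\alpha_1\cup\dots\cup\alpha_m}$ and lies in degree $i_1+\dots+i_m$, where
$T\subseteq\alpha_j$ and $|\alpha_j|\le d+1+i_j$. Therefore
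\[
|\alpha_1\cup\dots\cup\alpha_m|-\sum_ji_j\le m+m(d+1-m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tone}]
By \eqref{eq:cech} and Lemma~\ref{lem:tensor},
\[
\reg J_2\le\max\Bigl\{d+1,\ \max_{m\ge1}m(d+3-m)\Bigr\}
=\Bigl\lfloor\frac{(d+3)^2}{4}\Bigr\rfloor.\qedhere
\]
\end{proof}

\begin{remark}
If $T\notin K$, then $M_T=\{T\cup\rho:\rho\in R\}$, where
$R=\bigcap_{v\in T}\lk(K,T\setminus\{v\})[W\setminus T]$. For nonvoid $R$ we
have $\reg M_T=m+L_\kk(R)$, so $L_\kk(R)\le m(d+1-m)$. This answers
\cite[Question~6.2]{Sel26} positively.
\end{remark}

\section{Covers relative to a core}\label{sec:core}

In this section, we treat missing faces that lie almost entirely in a given
set. The argument is an adaptive version of the Hall-type lemma of
Gy\'arf\'as, Lehel and Tuza \cite{GLT82}, which also appears as crown
reduction for hitting sets \cite{AK10}.

Let $d\ge1$, $t\ge0$ and $h(K)\le d$. For $Y\subseteq W$, a \emph{$Y$-cover}
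of $\sigma$ is a set that meets every missing face $e\subseteq\sigma$ with
$e\subseteq Y$ or $|e\cap Y|\ge d$.

\begin{lemma}\label{lem:core}
Suppose that $Y\cap\sigma$ is known. There is a querying procedure that stores
every element it finds in a set $X\subseteq\sigma\setminus Y$, initially
empty, and returns a list $\cC$ of $Y$-covers of $\sigma$ of size at most $t$,
with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $A$ is a $Y$-cover of $\sigma$ with $|A|\le t$, then either
$A\in\cC$, or some $A'\in\cC$ satisfies $|A'|<|A|$ and $A\cap Y\subseteq A'$.
\item $|X|\le2N$.
\end{enumerate}
Both properties persist if the procedure is run repeatedly and, between runs,
$Y$ is enlarged by found elements and $X$ is replaced by $X\setminus Y$.
\end{lemma}

\begin{proof}
Call $x\in W\setminus Y$ and a $d$-subset $g$ of $Y\cap\sigma$ \emph{adjacent}
if $g\cup\{x\}$ is a missing face. For $B\subseteq Y$, let $\Gamma(B)$ be the
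set of elements adjacent to some $g$ disjoint from $B$, and put
\[
w(B)=|B|+|\Gamma(B)\cap X|.
\]
Call $B$ \emph{tight} if $w(B)\le t$ and $w(B')\ge w(B)$ whenever
$B\subseteq B'\subseteq Y$. While there are a tight $B$ and an element
$x\in\Gamma(B)\setminus X$ not known to lie outside $\sigma$, query $x$ if
necessary, and add it to $X$ if $x\in\sigma$. At the end,
$\Gamma(B)\cap\sigma\subseteq X$ for every tight $B$. Let $\cC$ consist of the
sets $B\cup(\Gamma(B)\cap X)$, where $B$ is tight and meets all missing faces
contained in $Y\cap\sigma$. Since missing faces have size at most $d+1$, these
sets are $Y$-covers.

(1) Put $B=A\cap Y$. Then $A\supseteq\Gamma(B)\cap\sigma$, so $w(B)\le|A|$.
Choose $B'$ with $B\subseteq B'\subseteq Y$ minimizing $w$, and take $B'=B$ if
possible. Then $B'$ is tight, $A'=B'\cup(\Gamma(B')\cap X)$ belongs to $\cC$,
and $|A'|=w(B')\le w(B)\le|A|$. If equality holds throughout, then $A'=A$.

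(2) We maintain a map $f$ sending each $x\in X$ to an adjacent $d$-set, with
fibres of size at most $2$. We also maintain a listing $g_1,\dots,g_m$ of its
image and sets $A_i$ with
\[
|A_i|\le t,\qquad A_i\cap g_i=\emptyset,\qquad
A_i\cap g_j\ne\emptyset\quad(j<i).
\]
By Lemma~\ref{lem:pairs}(1), these data give $|X|\le2m\le2N$. They survive, by
restriction, when $Y$ is enlarged and $X$ is replaced by $X\setminus Y$.

Suppose that $x\in\Gamma(B)$ is about to be added, with $B$ tight. Consider
paths starting at $x$ that pass from an element to an adjacent $d$-set
disjoint from $B$, and from a $d$-set $g$ to an element of $f^{-1}(g)$. Let
$\cG\ne\emptyset$ be the family of $d$-sets reached. Form $B'$ by adding to
$B$ one element of each member of $\cG$. Then
$f^{-1}(\cG)\subseteq\Gamma(B)\setminus\Gamma(B')$, so
\[
w(B')\le w(B)+|\cG|-|f^{-1}(\cG)|.
\]
As $B$ is tight, some $g\in\cG$ has fewer than two preimages. Reassigning $f$
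along a shortest path from $x$ to $g$ gives a map on $X\cup\{x\}$ with image
$f(X)\cup\{g\}$.

If $g$ is new, put $g_{m+1}=g$. Form $A_{m+1}$ by adding to $B$ one element of
$g_j\setminus g$ for each $g_j$, $j\le m$, that is disjoint from $B$. Before
the reassignment, each such $g_j$ had a preimage in $\Gamma(B)\cap X$. Hence
$|A_{m+1}|\le w(B)\le t$, and the required conditions hold.
\end{proof}

\section{Collapsibility numbers for arbitrary
\texorpdfstring{$d$ and $t$}{d and t}}\label{sec:coll}

In this section, we prove Theorem~\ref{main:coll}. A collapsing sequence
decomposes the faces of $K$, and we first need a decomposition of the
nonfaces. The recursion resembles Seidel's incremental algorithm for linear
programming \cite{Sei91}.

\begin{lemma}\label{lem:complement}
If a complex $K$ on $W$ has a $d$-decomposition, then $2^W\setminus K$ has a
$\binom{d+2}{2}$-decomposition.
\end{lemma}

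\begin{proof}
For void $K$ the complement is one interval with empty bottom. This covers the
case $d=-1$, and we induct on $d$. Let $K$ be nonvoid, with $d$-decomposition
$[\beta_1,\gamma_1],[\beta_2,\gamma_2],\dots$, and order $W$ linearly. Give a
nonface $\sigma$ the label $(v,j)$, where $v$ is least with
$\sigma\cap W_{\le v}\notin K$, and $\sigma\cap W_{<v}\in[\beta_j,\gamma_j]$.
As $\sigma$ grows, its label does not increase lexicographically. So the label
classes form an ordered partition.

Fix a nonempty class $(v,j)$; then $v\notin\gamma_j$. Put
$V=(\gamma_j\setminus\beta_j)\cap W_{<v}$ and
\[
\Lambda=\{\rho\subseteq V:\beta_j\cup\rho\cup\{v\}\in K\}.
\]
The class consists of the sets $\beta_j\cup\rho\cup\{v\}\cup\xi$ with
$\rho\in2^V\setminus\Lambda$ and $\xi\subseteq W_{>v}$. For $\rho\in\Lambda$,
the face $\beta_j\cup\rho\cup\{v\}$ lies in some $[\beta_i,\gamma_i]$ with
$i\ne j$. Here $v\in\beta_i$, since otherwise $\beta_j\cup\rho$ would lie in
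both intervals. Restricting the decomposition of $K$ to these faces and
deleting $\beta_j\cup\{v\}$ therefore gives a $(d-1)$-decomposition of
$\Lambda$. By induction, the class has a decomposition with bottoms of size at
most $d+1+\binom{d+1}{2}=\binom{d+2}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:coll}]
List the intervals of Lemma~\ref{lem:complement}, followed by those of a
$d$-decomposition of $K$. This is an ordered partition of $2^W$. For
$A\subseteq W$, pull it back along $\sigma\mapsto\sigma\setminus A$ and
intersect it with the current interval. We call this step a \emph{test} of
$A$. If $\sigma\setminus A\in K$, the test reports this and finds at most $d$
new elements. Otherwise it finds at most $\binom{d+2}{2}$ new elements, and
the found elements then contain a missing face disjoint from $A$.

Start with $Y=\emptyset$ and repeat the following round. Run the procedure of
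Lemma~\ref{lem:core}. If $\cC$ is empty, then $\sigma$ has no $Y$-cover of
size at most $t$, so $\sigma\notin\T_t(K)$ and we stop. Otherwise test some
$A\in\cC$. If $\sigma\setminus A\in K$, then $\sigma\in\T_t(K)$ and we stop.
If not, we obtain a missing face $e$ of found elements, disjoint from $A$.
Since $A$ is a $Y$-cover, $|e\cap Y|\le d-1$. Add the elements of $e$ to $Y$.

Suppose that $m$ rounds end in this last way, with sets $A_i$ and $e_i$. Let
$D_i$ be the intersection of $e_i$ with $Y$ at the start of round $i$. The
sets $e_i\setminus D_i$ are pairwise disjoint, and $A_j$ meets $e_i$ for all
$i<j$. Hence $A_j$ meets $D_i$ for all but at most $t$ indices $i<j$. We can
thus colour the indices greedily with $t+1$ colours so that, in each colour,
the pairs $(D_i,A_i)$ form a $(d-1,t)$-system. By Lemma~\ref{lem:pairs}(1),
\[
m\le(t+1)\binom{d+t-1}{d-1}\le dN.
\]
Every element found by a query ends in $X$ or in $Y$, where $|X|\le2N$ and
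$|Y|\le(d+1)m$. The total number of found elements is therefore at most
\[
m\binom{d+2}{2}+d+(d+1)m+2N
\le\Bigl(\frac{d(d+1)(d+4)}{2}+d+2\Bigr)N\le(d+1)^3N.\qedhere
\]
\end{proof}

\section{Leray numbers for arbitrary
\texorpdfstring{$d$ and $t$}{d and t}}\label{sec:leray}

In this section, $d\ge1$ and $L_\kk(K)\le d$. We prove a bound on
$\reg J_{t+1}$ of the correct order, and then a more precise bound on the
increase from $J_t$ to $J_{t+1}$. Theorem~\ref{main:leray} follows by
combining them.

\subsection{A bound of the correct order}

The choice of the set $Y$ below follows the set-pair method of \cite{Tuz85}.
The way in which \eqref{eq:ses} is pruned is modelled on Lyubeznik's
resolution \cite{Lyu88}.

\begin{proposition}\label{prop:order}
For $t\ge0$,
\[
\reg J_{t+1}\le3\binom{d+t}{d}+\binom{d+t}{d-1}+\binom{d+t-1}{d-1}.
\]
\end{proposition}

\begin{proof}
A \emph{separator} of $A$ from a family $\cA$ is a set of size at most $d-1$
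that is disjoint from $A$ and meets every member of $\cA$. List the subsets of
$W$ of size at most $t$ in order of nonincreasing size. Initially let
$\cA=\emptyset$ and let $\cB$ be the whole list, so that
$E_\cA\cap U_\cB=J_{t+1}$.

Go through the list. If the current set $A$ has no separator from $\cA$, do
nothing. Otherwise apply \eqref{eq:ses} with $\cF=E_\cA$, and branch into the
two cases $(\cA,\cB\setminus\{A\})$ and
$(\cA\cup\{A\},\cB\setminus\{A\})$. By \ref{R1},
\[
\reg J_{t+1}\le\max\bigl(|\cA|+\reg(E_\cA\cap U_\cB)\bigr),
\]
the maximum being over the final pairs. Fix such a pair, write
$\cA=\{A_1,\dots,A_m\}$ in list order, and put $Y=\bigcup_iA_i$. Each $A_i$
has a separator from $\{A_1,\dots,A_{i-1}\}$; let $b_i\le d-1$ be its least
possible size. The family $\cB$ consists of the listed sets that have no
separator from the members of $\cA$ preceding them. Lemma~\ref{lem:pairs}
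gives
\begin{equation}\label{eq:counts}
|Y|<N,\qquad|\{i:b_i\le b\}|\le\binom{b+t}{b}.
\end{equation}

\emph{Step 1: replacing $U_\cB$.} Let $U'$ be the upward closed family of sets
that have no $Y$-cover in $\cB$. Let $\sigma\in E_\cA$, and let
$e\subseteq\sigma$ be a missing face with $|e\cap Y|\le d-1$. Then $e\cap Y$
meets every member of $\cA$, and hence every member of $\cB$. So for
$A\in\cB$, we have $\sigma\setminus A\in K$ exactly when $A$ is a $Y$-cover of
$\sigma$. Thus $E_\cA\cap U_\cB=E_\cA\otimes U'$.

\emph{Step 2: $\reg_YU'\le2N$.} Suppose that $A\in\cB$, $|A'|<|A|$ and
$A\cap Y\subseteq A'$. Then $A'$ comes after $A$ in the list. If $D$ were a
separator for $A'$, then $D\cap Y$ would be one for $A$. Hence $A'\in\cB$.
Now query all of $Y$ and run the procedure of Lemma~\ref{lem:core}. By
part~(1) of that lemma and the preceding observation, $\sigma\in U'$ exactly
when $\cB\cap\cC=\emptyset$. At most $2N$ elements outside $Y$ are found, so
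\ref{R4} applies.

\emph{Step 3: $\reg_YE_\cA\le\sum_i(d-b_i)$.} Put
$E=E_{A_1}\cap\dots\cap E_{A_{i-1}}$. Resolving $E_{A_i}$ by a subcomplex of
$G$, we see that $E\otimes E_{A_i}$ is quasi-isomorphic to a complex filtered
by $E$ and by terms $E\otimes P_\alpha$ in degrees $j\ge1$. Here
$\alpha\notin K$, $\alpha\cap A_i=\emptyset$ and $|\alpha|\le d+j$. Such a
term vanishes unless $\alpha$ meets $A_1,\dots,A_{i-1}$. In that case
$|\alpha\cap Y|\ge b_i$, and so $|\alpha\setminus Y|-j\le d-b_i$. By \ref{R1}
and \ref{R2}, $\reg_Y(E\otimes E_{A_i})\le\reg_YE+d-b_i$. The claim follows by
induction on $i$.

Combining the three steps with \ref{R2} and \eqref{eq:counts}, we obtain
\begin{align*}
m+\reg(E_\cA\cap U_\cB)&\le m+|Y|+2N+\sum_i(d-b_i)\\
&\le\binom{d+t-1}{d-1}+3N+\sum_{b=0}^{d-1}\binom{b+t}{b}.
\end{align*}
The last sum equals $\binom{d+t}{d-1}$.
\end{proof}

\subsection{Raising the tolerance by one}

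We now extend the argument of Lemma~\ref{lem:tensor}, using polynomials as
separators. Let $t\ge1$ and $R=\kk[y_0,\dots,y_t]$. The following polynomial
analogue of Bollob\'as's weighted inequality \cite{Bol65} is proved in the
manner of Scott and Wilmer \cite{SW21}.

\begin{lemma}\label{lem:lym}
Let $Z$ be a finite set of $\kk$-rational points of $\PP^t$. For $p\in Z$, let
$\ell(p)$ be the least degree of a form that vanishes on $Z\setminus\{p\}$ but
not at $p$. Then $\sum_{p\in Z}\binom{\ell(p)+t}{t}^{-1}\le1$.
\end{lemma}

\begin{proof}
For $b\ge1$, every subspace $V\subseteq R_{b-1}$ satisfies
\[
\frac{\dim R_1V}{\dim R_b}\ge\frac{\dim V}{\dim R_{b-1}}.
\]
Indeed, by passing to leading terms we may assume that $V$ is spanned by
monomials. Let each monomial $u\in V$ give weight $\deg_{y_i}(uy_i)$ to
$uy_i$. Each $u$ gives out $b+t$ in total, and each monomial of degree $b$
receives at most $b$. Also $\dim R_b/\dim R_{b-1}=(b+t)/b$.

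Let $V_b\subseteq R_b$ be the space of forms vanishing at all points with
$\ell(p)>b$, with $V_{-1}=0$. Let $n_b$ be the number of points with
$\ell(p)=b$. The separating forms of these $n_b$ points lie in $V_b$. They are
independent modulo the subspace $R_1V_{b-1}$, which vanishes at these points.
By induction, $1\ge\dim V_b/\dim R_b\ge\sum_{a\le b}n_a/\dim R_a$ for all $b$.
\end{proof}

\begin{proposition}\label{prop:step}
For $t\ge1$, we have $\reg J_{t+1}\le\reg J_t+\mu$.
\end{proposition}

\begin{proof}
Extending the field, we may assume that $\kk$ is infinite. By
\eqref{eq:cech}, it suffices to show that $|\cA|+\reg M\le\reg J_t+\mu$, where
$\emptyset\ne\cA\subseteq\binom Wt$ and $M=J_t\cap E_\cA$. Put
$Y=\bigcup_{A\in\cA}A$. For $A\in\binom Yt$ let
\[
E_A'=\{\sigma:(\sigma\cup Y)\setminus A\in K\},
\quad\text{and put}\quad E'=\bigcap_{A\in\cA}E_A'.
\]
Every $\sigma\in J_t\cap E_A$ with $|A|=t$ contains $A$. So the members of $M$
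contain $Y$, and $M=J_t\cap E'$.

Choose linear forms $u_v\in R$, $v\in Y$, such that any $t+1$ of the forms
$y_0$ and $u_v$ are independent. For $A\in\binom Yt$, let $p_A\in\PP^t$ be the
common zero of the $u_v$ with $v\in A$, normalized by $y_0=1$. These points
are distinct. Define $\ell(p_A)$ with respect to $Z=\{p_A:A\in\cA\}$.

\emph{Step 1: restriction to $\PP^t$.} In the minimal multigraded free
resolution of $S/I_K$, substitute $x_v\mapsto u_v$ for $v\in Y$ and
$x_v\mapsto1$ for $v\notin Y$. We obtain a complex of graded free $R$-modules,
in which a basis element of multidegree $\alpha$ has degree $|\alpha\cap Y|$.
Let $H(\sigma)$ be the subcomplex spanned by the basis elements with
$\alpha\subseteq\sigma\cup Y$. As a functor of $\sigma$, each basis element
contributes $P_{\alpha\setminus Y}\otimes R(-|\alpha\cap Y|)$.

We claim that, for $\sigma\in J_t$, the sheafification of $H(\sigma)$ resolves
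the structure sheaf of the reduced set $\{p_A:\sigma\in E_A'\}$. Fix a point
$p$, and let $B=\{v\in Y:u_v(p)=0\}$, so $|B|\le t$. Before the substitution,
the basis elements of $H(\sigma)$ span a resolution of the Stanley--Reisner
ring of $K[\sigma\cup Y]$. Setting the variables outside $B$ equal to $1$
gives a free resolution, over $\kk[x_v:v\in B]$, of the Stanley--Reisner ring
of the link of $(\sigma\cup Y)\setminus B$ in $K[\sigma\cup Y]$. Up to
rescaling the basis by units, the stalk at $p$ is a base change of this
resolution. If $(\sigma\cup Y)\setminus B\notin K$, the resolution is split
exact. Otherwise, $\sigma\in J_t$ forces $|B|=t$ and forces the link to be
$\{\emptyset\}$. The resolution is then homotopy equivalent to the Koszul
complex on the $x_v$, $v\in B$, and the corresponding $u_v$ are local
coordinates at $p=p_B$. This proves the claim.

\emph{Step 2: complexes of small regularity.} Let $\check C$ be the \v Cech
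complex $\bigoplus_iR_{y_i}\to\dots\to R_{y_0\cdots y_t}$, in cohomological
degrees $0,\dots,t$. For $j\in\mathbb Z$, let $\Omega^j(\sigma)$ be the
degree-$j$ part of the total complex $H(\sigma)\otimes_R\check C$. It computes
the hypercohomology of the sheafification of $H(\sigma)(j)$. Projecting to
$H_0(\sigma)\otimes R_{y_0}=R_{y_0}$ and evaluating at $p_A$ defines a chain
map $\varepsilon_A\colon\Omega^j\to E_A'$, because for $\sigma\in E_A'$ every
missing face in $\sigma\cup Y$ meets $A$. By Step~1, these maps give a
quasi-isomorphism
\begin{equation}\label{eq:points}
J_t\otimes\Omega^j\longrightarrow\bigoplus_{A\in\binom Yt}(J_t\cap E_A').
\end{equation}

The inclusion $R\to\check C$ embeds the degree-$j$ part of $H$ in $\Omega^j$;
let $\Theta^j$ be the quotient. The only cohomology of $\check C/R$ is the top
local cohomology of $R$. It lies in cohomological degree $t$ and vanishes in
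internal degrees above $-t-1$. So $\Theta^j$ is quasi-isomorphic to a complex
with summands $P_{\alpha\setminus Y}$ in homological degrees $i-t$, where
$|\alpha|\le d+i$ and $|\alpha\cap Y|\ge j+t+1$. Therefore
\begin{equation}\label{eq:theta}
\reg\Theta^j\le d-j-1.
\end{equation}

\emph{Step 3: the retraction.} Fix $A\in\cA$, and put $j=\ell(p_A)-1$ and
$\Theta_A=\Theta^j$. No form of degree $j$ separates $p_A$ from the rest of
$Z$. Hence there are scalars $\lambda_{A'}$, $A'\in\cA$, with $\lambda_A=1$
and $\sum_{A'}\lambda_{A'}\varphi(p_{A'})=0$ for all $\varphi\in R_j$. Let
$\pi_{A'}\colon E'_{A'}\to E'$ be the natural surjection. The map
$\sum_{A'}\lambda_{A'}\pi_{A'}\varepsilon_{A'}\colon\Omega^j\to E'$ vanishes
on the degree-$j$ part of $H$, so it factors through $\Theta_A$. Using the
summand of \eqref{eq:points} indexed by $A$, we obtain maps
\[
J_t\cap E_A'\longrightarrow J_t\otimes\Theta_A\longrightarrow J_t\cap E'=M
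\]
in the derived category, whose composite is the natural surjection. Now tensor
these maps over all $A\in\cA$. Since $J_t\otimes J_t=J_t$, the identity of $M$
factors through $J_t\otimes\bigotimes_{A\in\cA}\Theta_A$. By \ref{R2},
\ref{R3} and \eqref{eq:theta},
\[
|\cA|+\reg M\le\reg J_t+\sum_{p\in Z}\bigl(d+1-\ell(p)\bigr).
\]
By the definition of $\mu$, each summand is at most
$\mu\binom{\ell(p)+t}{t}^{-1}$. Lemma~\ref{lem:lym} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:leray}]
Apply Proposition~\ref{prop:step}, and then Proposition~\ref{prop:order} with
$t-1$ in place of $t$:
\[
\reg J_{t+1}\le\mu+3\binom{d+t-1}{d}+\binom{d+t-1}{d-1}+\binom{d+t-2}{d-1}
\le\mu+3N.
\]
Hence $L_\kk(\T_t(K))<\mu+3N$. Taking $b=d$ in the definition of $\mu$ gives
$N\le\mu$. Taking $b=d-s$ with $s=\lfloor d/(2t)\rfloor$ gives
\[
\frac{\mu}{N}\ge(s+1)\prod_{i=1}^t\frac{d-s+i}{d+i}
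\ge(s+1)\Bigl(1-\frac{st}{d}\Bigr)\ge\frac{d}{4t}.
\]
Thus $3N\le\min\{3,12t/d\}\,\mu$, and $\mu<\eta(d+1,t+1)$ by
Example~\ref{ex:sharp}.
\end{proof}

\end{document}
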